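\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ID}{\mathcal{ID}(\boxplus)}
\newcommand{\CL}{\mathcal L(\boxplus)}
\newcommand{\CU}{\mathcal U}
\newcommand{\dd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Unimodality of free L\'evy processes and of\\ symmetric free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
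We characterize the free L\'evy processes that are unimodal at all times. As a consequence, the free Yamazato theorem of Hasebe and Thorbj{\o}rnsen extends from L\'evy densities $k(t)|t|^{-1}$ to $k(t)|t|^{\beta-1}$ exactly when $\beta\le\beta_*=0.7830\ldots$. We also prove that free convolution preserves symmetric unimodality, as conjectured by Hasebe and Ueda.
\end{abstract}

\section{Introduction}

A probability measure $\mu$ on $\R$ is \emph{unimodal} if, for some $c$ in $\R$, it is the sum of a multiple of $\delta_c$ and a measure with a density that increases on $(-\infty,c)$ and decreases on $(c,\infty)$. (Monotonicity is always meant in the weak sense.) Classical convolution does not preserve this property, and two theorems describe the main situations in which it nevertheless survives. A.~Wintner \cite{Wi} showed that the convolution of two symmetric unimodal laws is unimodal, and M.~Yamazato \cite{Ya} showed in 1978 that selfdecomposable laws are unimodal. By results of P.~Medgyessy and S.~J.~Wolfe, a symmetric L\'evy process is unimodal at all times if and only if its L\'evy measure is unimodal. Without symmetry we know of no such characterization (see \cite{Wo} and the introduction of \cite{HS}).

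For the free additive convolution $\boxplus$, unimodality was proved for the stable laws by P.~Biane in the appendix to \cite{BP}, and for the free Gamma laws by U.~Haagerup and S.~Thorbj{\o}rnsen \cite{HaT}. T.~Hasebe and Thorbj{\o}rnsen \cite{HT} then proved it for the whole class $\CL$ of freely selfdecomposable laws. Later Hasebe and N.~Sakuma \cite[Theorem~4.1]{HS} obtained the free Medgyessy--Wolfe theorem for symmetric processes, leaving the non-symmetric case open. Hasebe and Y.~Ueda \cite[Conjecture~3.5]{HU} conjectured the free Wintner theorem and proved it when one of the two laws is semicircular.

In the present paper we settle both questions. Let $\mu$ be freely infinitely divisible with semicircular component $a$ and L\'evy measure $\rho$, and put $\tau(\dd t)=a\delta_0(\dd t)+t^2\rho(\dd t)$. We show in Theorem~\ref{thm:char} that $\mu^{\boxplus s}$ is unimodal for every $s>0$ if and only if
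\begin{equation}\label{eq:U}
x\int_\R\frac{x-t(x^2-y^2)}{\big((1-tx)^2+t^2y^2\big)^2}\,\tau(\dd t)\ge0
\qquad\text{whenever }|x|>y>0 .
\end{equation}
This condition is linear in $\tau$, so the laws in question form a class closed under $\boxplus$.

The criterion determines how far the theorem of \cite{HT} extends. Let $\CU_\beta(\boxplus)$ consist of the freely infinitely divisible laws with L\'evy measure $k(t)|t|^{\beta-1}\dd t$, where $k$ increases on $(-\infty,0)$ and decreases on $(0,\infty)$. Then $\CU_0(\boxplus)=\CL$, while $\CU_1(\boxplus)$ is the class of laws with unimodal L\'evy measure (with mode $0$). We show in Theorem~\ref{thm:sharp} that all laws in $\CU_\beta(\boxplus)$ are unimodal if and only if $\beta\le\beta_*$, where $\beta_*=0.7830\ldots$ is the unique solution in $[\frac12,1]$ of
\begin{equation}\label{eq:beta}
\cos\Big(\frac{7\pi}{3+\beta}\Big)=\frac{1+\beta}{2}.
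\end{equation}
In particular, symmetry cannot be dropped from the theorem of Hasebe and Sakuma. In the symmetric case, on the other hand, infinite divisibility can be dropped: by Theorem~\ref{thm:wintner}, the free convolution of any two symmetric unimodal laws is unimodal.

All three results are obtained from one auxiliary function $\Phi_\mu$. For freely infinitely divisible laws it is the function $F_k$ of \cite{HT} in other coordinates, and the idea of studying it along the curves that correspond to a fixed value of the density comes from \cite{HaT} and \cite{HT}; see also the density formulas of Biane \cite{Bi97} and H.-W.~Huang \cite{Hu}. We combine this idea with the geometric description of unimodality due to U.~Franz, Hasebe and S.~Schlei{\ss}inger \cite{FHS}, which makes regularization unnecessary. The main new ingredients are a convexity property of $\Phi_\mu$ that holds for every L\'evy measure (Lemma~\ref{lem:convex}) and an inequality between Cauchy transforms of uniform laws (Lemma~\ref{lem:two}).

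Section~\ref{sec:back} collects the background. In Section~\ref{sec:ID} we prove the criterion \eqref{eq:U}, and in Section~\ref{sec:beta} we apply it to the classes $\CU_\beta(\boxplus)$. Section~\ref{sec:sym}, which does not depend on Sections~\ref{sec:ID} and~\ref{sec:beta}, treats symmetric laws.

\section{Background}\label{sec:back}

\subsection{Free convolution and free infinite divisibility}

Let $\C^+$ be the open upper half-plane. For a probability measure $\mu$ on $\R$ we write
\[
G_\mu(z)=\int_\R\frac{\mu(\dd t)}{z-t},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad(z\in\C^+).
\]
We use subordination in two forms. If $\nu=\mu_1\boxplus\mu_2$, there are analytic maps $\omega_1,\omega_2\colon\C^+\to\C^+$ such that
\begin{equation}\label{eq:sub}
G_\nu=G_{\mu_1}\circ\omega_1=G_{\mu_2}\circ\omega_2,\qquad \omega_1(z)+\omega_2(z)=z+F_\nu(z)
\end{equation}
(see \cite{Bi98,BB07}). The power $\nu=\mu^{\boxplus s}$ exists for every $\mu$ and every real $s\ge1$, and there is an analytic map $\omega\colon\C^+\to\C^+$ such that
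\begin{equation}\label{eq:subpower}
G_\nu=G_\mu\circ\omega,\qquad s\,\omega(z)=z+(s-1)F_\nu(z)
\end{equation}
(see \cite{BB04}).

By \cite{BV}, $\mu$ belongs to the class $\ID$ of freely infinitely divisible laws if and only if there are a real number $\gamma$ and a finite measure $\sigma$ such that the function
\begin{equation}\label{eq:H}
H_\mu(z)=z+\gamma+\int_\R\frac{1+tz}{z-t}\,\sigma(\dd t),\qquad(z\in\C^+),
\end{equation}
satisfies $H_\mu\circ F_\mu=\mathrm{id}$ on $\C^+$. Every pair $(\gamma,\sigma)$ arises from a unique $\mu$, and the pairs add under $\boxplus$. For $s>0$ the law $\mu^{\boxplus s}$ has the pair $(s\gamma,s\sigma)$; these laws are the marginals of the free L\'evy process associated with $\mu$. We put
\[
\tau(\dd t)=(1+t^2)\sigma(\dd t)=a\delta_0(\dd t)+t^2\rho(\dd t),\qquad \rho(\{0\})=0 .
\]
This defines the \emph{semicircular component} $a$ and the \emph{L\'evy measure} $\rho$ of $\mu$.

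\subsection{Selfdecomposability and the classes $\CU_\beta(\boxplus)$}

For $\beta$ in $\R$, let $\CU_\beta(\boxplus)$ be the set of laws in $\ID$ for which
\begin{equation}\label{eq:class}
\rho(\dd t)=k(t)|t|^{\beta-1}\,\dd t,
\end{equation}
with $k\colon\R\setminus\{0\}\to[0,\infty)$ increasing on $(-\infty,0)$ and decreasing on $(0,\infty)$. There is no restriction on $a$ or $\gamma$. These are the free counterparts of classes studied by Z.~J.~Jurek \cite{Ju}, and $\CU_0(\boxplus)=\CL$ by \cite{BT}. Each class is closed under $\mu\mapsto\mu^{\boxplus s}$. Replacing $k(t)$ by $k(t)|t|^{\beta-\beta'}$ shows that
\begin{equation}\label{eq:nested}
\CU_\beta(\boxplus)\subseteq\CU_{\beta'}(\boxplus)\qquad\text{if }\beta\le\beta'.
\end{equation}

\subsection{Unimodality and the range of the Cauchy transform}

For any probability measure $\mu$ define
\[
\Omega_\mu=\{(x,y)\in\R\times(0,\infty)\mid x-\ri y\in G_\mu(\C^+)\}.
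\]
The \emph{section} of $\Omega_\mu$ at height $y$ is the set $\{x\mid(x,y)\in\Omega_\mu\}$. We count the empty set as an interval.

\begin{lemma}\label{lem:geom}
A probability measure $\mu$ is unimodal if and only if $G_\mu$ is injective on $\C^+$ and all sections of $\Omega_\mu$ are intervals.
\end{lemma}

Necessity is part of the characterization of unimodal laws in \cite{FHS} (stated there in Section~1.3). The converse in \cite{FHS} has a further hypothesis, which locates the mode, so we prove the version needed here.

\begin{proof}[Proof of sufficiency]
Put $P=-\im G_\mu$ and let $y>0$. The part of the domain $\Omega_\mu$ above height $y$ is open, projects onto an interval of heights, and has connected sections. Hence it is connected, and so is the part below height $y$. Since $G_\mu$ is a homeomorphism onto its range, the open sets $\{P>y\}$ and $\{P<y\}$ are path connected.

Let $E$ be the set of real $\xi$ for which $p(\xi)=\lim_{\varepsilon\searrow0}\pi^{-1}P(\xi+\ri\varepsilon)$ exists in $[0,\infty]$. By the theorems of Fatou and de la Vall\'ee Poussin (see \cite[Chapter~11]{Si}), $E$ has full Lebesgue measure, $p$ is a density for the absolutely continuous part of $\mu$, and the singular part is carried by $\{p=\infty\}$. We claim that
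\begin{equation}\label{eq:qc}
p(\xi_2)\ge\min\{p(\xi_1),p(\xi_3)\}\qquad\text{for }\xi_1<\xi_2<\xi_3\text{ in }E.
\end{equation}
If not, choose $y/\pi$ strictly between the two sides. Then $\xi_1$ and $\xi_3$ are joined by a path that, apart from its endpoints, lies in $\{P>y\}$. Since $P(z)\le1/\im z$, the point $\xi_2$ is likewise joined to $\infty$ within $\{P<y\}$. Two such paths must meet in $\C^+$, a contradiction.

Choose $\xi_n$ in $E$ with $p(\xi_n)\to\sup p>0$ and $\xi_n\to c\in[-\infty,\infty]$. By \eqref{eq:qc}, $p$ increases on $E\cap(-\infty,c)$ and decreases on $E\cap(c,\infty)$. As $p$ is integrable, $c$ is finite and $p<\infty$ on $E\setminus\{c\}$. Thus the singular part of $\mu$ is a multiple of $\delta_c$, and $\mu$ is unimodal.
\end{proof}

When $G_\mu$ is injective we denote its inverse by $K_\mu$ and put
\begin{equation}\label{eq:Phi}
\Phi_\mu(x,y)=1-\frac{x^2+y^2}{y}\,\im K_\mu(x-\ri y),\qquad((x,y)\in\Omega_\mu).
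\end{equation}

\section{The case of freely infinitely divisible laws}\label{sec:ID}

In this section $\mu$ belongs to $\ID$. For real $x,t$ and $y>0$ put
\[
D_{x,y}(t)=(1-tx)^2+t^2y^2,\qquad Q_{x,y}(t)=\frac{x-t(x^2-y^2)}{D_{x,y}(t)^2},
\]
and define
\[
\Phi(x,y)=\int_\R\frac{x^2+y^2}{D_{x,y}(t)}\,\tau(\dd t).
\]
A direct calculation gives
\begin{equation}\label{eq:dkernel}
\frac{\partial}{\partial x}\,\frac{x^2+y^2}{D_{x,y}(t)}=2Q_{x,y}(t).
\end{equation}
Locally uniformly in $(x,y)$, both $1/D_{x,y}(t)$ and $Q_{x,y}(t)$ are $O((1+t^2)^{-1})$. Therefore $\Phi$ is finite and
\begin{equation}\label{eq:dPhi}
\partial_x\Phi(x,y)=2\int_\R Q_{x,y}(t)\,\tau(\dd t).
\end{equation}

The first lemma is well known (cf.\ \cite{Hu,HT}). Its proof also shows that $\Phi$ extends the function $\Phi_\mu$ in \eqref{eq:Phi}.

\begin{lemma}\label{lem:range}
The function $G_\mu$ is injective, and $\Omega_\mu=\{(x,y)\mid\Phi(x,y)<1\}$.
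\end{lemma}

\begin{proof}
From \eqref{eq:H} we get
\[
\im H_\mu(z)=(1-A(z))\im z,\qquad A(z)=\int_\R\frac{\tau(\dd t)}{|z-t|^2}.
\]
As $\im z$ increases to $\infty$, $A(z)$ decreases to $0$, locally uniformly in $\re z$. Hence $V=\{z\in\C^+\mid A(z)<1\}$ is connected. The identity $H_\mu\circ F_\mu=\mathrm{id}$ shows that $F_\mu$ is injective and that $F_\mu(\C^+)\subseteq V$. The analytic map $F_\mu\circ H_\mu$ is defined on $V$ and is the identity on the open subset $F_\mu(\C^+)$, hence on all of $V$. Thus $F_\mu(\C^+)=V$. It remains to observe that $A(1/(x-\ri y))=\Phi(x,y)$.
\end{proof}

The next lemma shows that the sector $|x|\le y$ never obstructs unimodality, whatever the L\'evy measure may be.

\begin{lemma}\label{lem:convex}
Fix $y>0$. On $[-y,y]$ the function $\Phi(\cdot,y)$ is a convex function of the strictly increasing variable $u=2xy/(x^2+y^2)\in[-1,1]$. If $\tau\neq0$, then moreover
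\[
\partial_x\Phi(-y,y)<0<\partial_x\Phi(y,y).
\]
\end{lemma}

\begin{proof}
For $|x|\le y$ we have $\sqrt{1-u^2}=(y^2-x^2)/(x^2+y^2)$, and consequently
\[
\frac{D_{x,y}(t)}{x^2+y^2}=\frac{1-2tx}{x^2+y^2}+t^2=\frac{1+\sqrt{1-u^2}}{2y^2}-\frac{tu}{y}+t^2 .
\]
For each $t$ this is a positive concave function of $u$, so its reciprocal is convex. Integration against $\tau$ gives the first assertion. The second follows from \eqref{eq:dPhi}, because $Q_{\pm y,y}(t)=\pm y/D_{\pm y,y}(t)^2$.
\end{proof}

\begin{theorem}\label{thm:char}
Let $\mu\in\ID$. Then $\mu^{\boxplus s}$ is unimodal for all $s>0$ if and only if \eqref{eq:U} holds.
\end{theorem}

\begin{proof}
If $\tau=0$, then $\mu$ is a point mass and both statements hold, so assume $\tau\ne0$. Passing from $\mu$ to $\mu^{\boxplus s}$ multiplies $\Phi$ by $s$. By Lemmas~\ref{lem:geom} and~\ref{lem:range}, $\mu^{\boxplus s}$ is therefore unimodal if and only if $\{x\mid\Phi(x,y)<1/s\}$ is an interval for every $y>0$. This holds for all $s>0$ exactly when each of the functions $h=\Phi(\cdot,y)$ satisfies
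\begin{equation}\label{eq:quasi}
h(x_2)\le\max\{h(x_1),h(x_3)\}\qquad\text{for }x_1<x_2<x_3.
\end{equation}
By \eqref{eq:dPhi}, condition \eqref{eq:U} says that each such $h$ decreases on $(-\infty,-y]$ and increases on $[y,\infty)$.

Assume \eqref{eq:U}. By Lemma~\ref{lem:convex} there is $x_0$ in $[-y,y]$ such that $h$ decreases on $[-y,x_0]$ and increases on $[x_0,y]$. Then $h$ decreases on $(-\infty,x_0]$ and increases on $[x_0,\infty)$, which implies \eqref{eq:quasi}.

Conversely, assume \eqref{eq:quasi}. Since $h'(y)>0$, there is $x_0<y$ with $h(x_0)<h(y)$. Let $y<x_1<x_2$. Applying \eqref{eq:quasi} to $x_0<y<x_1$ gives $h(x_1)\ge h(y)>h(x_0)$. Applying it to $x_0<x_1<x_2$ then gives $h(x_2)\ge h(x_1)$. So $h$ increases on $[y,\infty)$. In the same way $h'(-y)<0$ implies that $h$ decreases on $(-\infty,-y]$.
\end{proof}

\begin{corollary}\label{cor:cone}
Let $\mu_1,\mu_2\in\ID$. If $\mu_1^{\boxplus s}$ and $\mu_2^{\boxplus s}$ are unimodal for all $s>0$, then so is $(\mu_1\boxplus\mu_2)^{\boxplus s}$.
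\end{corollary}

\begin{proof}
The measures $\tau$ add under $\boxplus$, and \eqref{eq:U} is linear in $\tau$.
\end{proof}

\section{The optimal exponent}\label{sec:beta}

For the classes $\CU_\beta(\boxplus)$, condition \eqref{eq:U} reduces to the sign of the function
\[
N_\beta(\phi)=\sin(\beta\phi)-\beta\sin((2+\beta)\phi)
\]
on the interval $I=[\frac{3\pi}4,\pi]$. The link is the following formula.

\begin{lemma}\label{lem:mellin}
Let $0<\beta<1$, and write $x=-r\cos\phi$, $y=r\sin\phi$ with $r>0$ and $0<\phi<\pi$. Then
\[
J_\beta(x,y):=\int_0^\infty Q_{x,y}(t)\,t^{1+\beta}\,\dd t
=\frac{\pi(\sin\phi)^\beta}{2y^{1+\beta}\sin(\pi\beta)}\,N_\beta(\phi).
\]
\end{lemma}

\begin{proof}
Since $t^2(x^2+y^2)=D_{x,y}(t)+2tx-1$, formula \eqref{eq:dkernel} gives $2J_\beta=\partial_xM$, where
\[
M(x,y)=\int_0^\infty\frac{(2tx-1)\,t^{\beta-1}}{D_{x,y}(t)}\,\dd t .
\]
Differentiation under the integral is allowed because $Q_{x,y}(t)=O((1+|t|)^{-3})$ locally uniformly in $(x,y)$. We have $D_{x,y}(t)=1+2rt\cos\phi+r^2t^2$, and we use the standard integral
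\[
\int_0^\infty\frac{t^{\lambda}\,\dd t}{1+2t\cos\phi+t^2}=\frac{\pi\sin(\lambda\phi)}{\sin(\pi\lambda)\sin\phi},\qquad(0<|\lambda|<1),
\]
with $\lambda=\beta$ and $\lambda=\beta-1$. This yields
\[
M=-\frac{\pi\big(2\cos\phi\sin(\beta\phi)+\sin((1-\beta)\phi)\big)}{r^\beta\sin(\pi\beta)\sin\phi}
=-\frac{\pi(\sin\phi)^{\beta-1}\sin((1+\beta)\phi)}{y^\beta\sin(\pi\beta)} .
\]
For fixed $y$ we have $x=-y\cot\phi$, so $\partial_x=y^{-1}\sin^2\phi\;\partial_\phi$. The lemma now follows from
\[
-\frac{\dd}{\dd\phi}\Big((\sin\phi)^{\beta-1}\sin((1+\beta)\phi)\Big)=(\sin\phi)^{\beta-2}N_\beta(\phi).\qedhere
\]
\end{proof}

For $\beta>0$ let $\pi_\beta\in\CU_\beta(\boxplus)$ be the free compound Poisson law with L\'evy measure $t^{\beta-1}1_{(0,1)}(t)\,\dd t$.

\begin{proposition}\label{prop:N}
Let $0<\beta<1$. If $N_\beta\ge0$ on $I$, then every law in $\CU_\beta(\boxplus)$ is unimodal. Otherwise $\pi_\beta^{\boxplus s}$ fails to be unimodal for some $s>0$. The latter conclusion also holds for every $\beta\ge1$.
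\end{proposition}

\begin{proof}
In the notation of Lemma~\ref{lem:mellin}, $x>y>0$ means that $\phi$ lies in the interior of $I$. For such $(x,y)$ the function $Q=Q_{x,y}$ is positive to the left of $t_0=x/(x^2-y^2)>0$ and negative to the right.

Suppose that $N_\beta\ge0$ on $I$, and let $\rho$ be as in \eqref{eq:class}. Then $Q(t)(k(t)-k(t_0))\ge0$ for all $t>0$, and $Q>0$ on $(-\infty,0]$. Hence
\[
\int_\R Q\,\dd\tau\ge\int_0^\infty Q(t)k(t)\,t^{1+\beta}\,\dd t\ge k(t_0)J_\beta(x,y)\ge0 .
\]
This is \eqref{eq:U} for $x>y$. The case $x<-y$ follows by reflection, since $Q_{-x,y}(-t)=-Q_{x,y}(t)$. Theorem~\ref{thm:char} gives the first assertion.

For $R>0$ we have $Q_{Rx,Ry}(t)=RQ_{x,y}(Rt)$. So the measure $\tau$ belonging to $\pi_\beta$ satisfies
\[
\int_\R Q_{Rx,Ry}\,\dd\tau=R^{-1-\beta}\int_0^RQ_{x,y}(t)\,t^{1+\beta}\,\dd t .
\]
If $\beta<1$ and $N_\beta$ takes a negative value on $I$, we can choose $x>y>0$ so that the last integral tends to $J_\beta(x,y)<0$ as $R\to\infty$. If $\beta\ge1$, it tends to $-\infty$ for any $x>y>0$, because $t^3Q_{x,y}(t)$ has a negative limit as $t\to\infty$. In both cases \eqref{eq:U} fails, and Theorem~\ref{thm:char} applies.
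\end{proof}

On $[\frac12,1]$ the left side of \eqref{eq:beta} decreases strictly from $1$ to $1/\sqrt2$, while the right side increases from $\frac34$ to $1$. So \eqref{eq:beta} has exactly one solution $\beta_*$ in this interval.

\begin{lemma}\label{lem:threshold}
For $\beta$ in $(0,1)$ we have $N_\beta\ge0$ on $I$ if and only if $\beta\le\beta_*$.
\end{lemma}

\begin{proof}
Let $B$ be the set of $\beta$ in $(0,1)$ with $N_\beta\ge0$ on $I$. By Proposition~\ref{prop:N} and \eqref{eq:nested}, $B$ contains $(0,\beta)$ whenever it contains $\beta$. On $I$ we have $N_{1/2}\ge\sin\frac{3\pi}8-\frac12>0$, whereas $N_1(\phi)=-2\cos(2\phi)\sin\phi$ is negative in the interior of $I$. By continuity $B=(0,b]$ for some $b$ in $(\frac12,1)$, and the minimum of $N_b$ on $I$ is $0$. At the endpoints,
\[
N_b(\tfrac{3\pi}4)=\sin\tfrac{3\pi b}4+b\cos\tfrac{3\pi b}4>0,\qquad N_b(\pi)=(1-b)\sin(\pi b)>0 .
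\]
Hence $N_b(\phi)=N_b'(\phi)=0$ at some interior point $\phi$. With $\psi=(2+b)\phi$ this reads
\[
\sin(b\phi)=b\sin\psi,\qquad\cos(b\phi)=(2+b)\cos\psi .
\]
Adding the squares gives $\cos^2\psi=(1-b)/4$. Since $2\phi=\psi-b\phi$, we obtain
\[
\cos(2\phi)=b+2\cos^2\psi=\frac{1+b}2=-\cos(2\psi),\qquad\sin(2\phi)=\sin(2\psi).
\]
Thus $\e^{2\ri(\phi+\psi)}=-1$, so that $(3+b)\phi$ is an odd multiple of $\pi/2$. As $\frac{21\pi}8<(3+b)\phi<4\pi$, it must equal $\frac{7\pi}2$. Substituting this in $\cos(2\phi)=(1+b)/2$ gives \eqref{eq:beta}, and therefore $b=\beta_*$.
\end{proof}

\begin{theorem}\label{thm:sharp}
If $\beta\le\beta_*$, then every law in $\CU_\beta(\boxplus)$ is unimodal. If $\beta>\beta_*$, then the law $\pi_\beta^{\boxplus s}\in\CU_\beta(\boxplus)$ fails to be unimodal for some $s>0$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:N}, Lemma~\ref{lem:threshold} and \eqref{eq:nested}.
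\end{proof}

\begin{remark}
The case $\beta=0$ is the theorem of \cite{HT}, which has not been used. The case $\beta=1$ shows that the free compound Poisson process with jumps uniform on $(0,1)$ is not unimodal at all times, although its L\'evy measure is unimodal. For every $\beta>\beta_*$ there are also counterexamples with continuous densities. Indeed, unimodality passes to weak limits \cite[\S32]{GK}, so a non-unimodal law remains so after free convolution with a semicircle law of small variance. The result stays in $\CU_\beta(\boxplus)$, and it has a continuous density by \cite{Bi97}.
\end{remark}

\section{The case of symmetric laws}\label{sec:sym}

We now drop infinite divisibility. By Khintchine's theorem (see \cite[\S32]{GK}), a symmetric unimodal law $\mu$ is a mixture of the uniform laws on the intervals $[-a,a]$, $a\ge0$. Thus there is a probability measure $m$ on $[0,\infty)$ such that
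\begin{equation}\label{eq:mix}
G_\mu(z)=\int g_a(z)\,m(\dd a),\qquad G_\mu'(z)=-\int u_a(z)\,m(\dd a),
\end{equation}
where, for $z$ in $\C^+$,
\[
g_a(z)=\frac1{2a}\log\frac{z+a}{z-a}\quad(a>0),\qquad g_0(z)=\frac1z,\qquad u_a(z)=\frac1{z^2-a^2}.
\]
Note that $\re g_a(z)$ has the sign of $\re z$, that $g_a(-\bar z)=-\overline{g_a(z)}$, and that $g_{ca}(cz)=g_a(z)/c$ for $c>0$. Our aim is to show that $\Phi_\mu(x,y)$ increases with $|x|$. This requires two inequalities for the functions $g_a$.

\begin{lemma}\label{lem:one}
If $a\ge0$, $z\in\C^+$ and $\re z>0$, then $\re g_a(z)\le|g_a(z)|^2\re z$.
\end{lemma}

\begin{proof}
For $a=0$ there is equality. Otherwise we may assume by scaling that $a=1$. Write $g_1(z)=p-\ri q$ with $p>0$ and $0<q<\frac\pi2$. Then $z=\coth(p-\ri q)$, so $\re z=\sinh p\cosh p/(\sinh^2p+\sin^2q)$. The claim becomes
\[
p\,(\sinh^2p+\sin^2q)\le(p^2+q^2)\sinh p\cosh p .
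\]
It follows from $\sinh p\le p\cosh p$, $p\le\sinh p\cosh p$ and $\sin q\le q$.
\end{proof}

\begin{lemma}\label{lem:two}
For all $a,b\ge0$ and $z$ in $\C^+$,
\[
\Big|1-\frac{g_a(z)}{g_b(z)}\Big|\le\frac{|a^2-b^2|}{|z^2-a^2|}=\Big|1-\frac{u_a(z)}{u_b(z)}\Big| .
\]
\end{lemma}

\begin{proof}
The equality is immediate. For the inequality we may assume by continuity that $a$ and $b$ are positive and distinct. The function $g_b$ extends continuously and without zeros to $(\C^+\cup\R)\setminus\{\pm b\}$, it has logarithmic singularities at $\pm b$, and $zg_b(z)=1+\frac{b^2}{3z^2}+O(z^{-4})$ at infinity. The corresponding statements hold for $g_a$. Hence the analytic function $(z^2-a^2)(1-g_a(z)/g_b(z))$ extends continuously to $\C^+\cup\R\cup\{\infty\}$. By the maximum principle it suffices to bound it at real $z\notin\{0,\pm a,\pm b\}$, and by symmetry and scaling we may take $z=1$. So we must prove that
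\begin{equation}\label{eq:real}
\Big|1-\frac{\gamma(a)}{\gamma(b)}\Big|\le\frac{|a^2-b^2|}{|1-a^2|},\qquad(a,b\neq1),
\end{equation}
where $\gamma(a)$ is the boundary value of $g_a$ at $1$. Writing $\ell=\artanh$, we have
\[
\gamma(a)=\frac{\ell(a)}a\quad(a<1),\qquad\gamma(a)=\frac1a\Big(\ell\Big(\frac1a\Big)-\frac{\ri\pi}2\Big)\quad(a>1).
\]

\smallskip\noindent\emph{Case 1: $a,b<1$.}
The series $\gamma(a)=\sum_{n\ge0}a^{2n}/(2n+1)$ shows that $\gamma(a)$ increases and that $(1-a^2)\gamma(a)$ decreases on $(0,1)$. Hence $\gamma(a)/\gamma(b)$ lies between $1$ and $(1-b^2)/(1-a^2)$, which gives \eqref{eq:real}.

\smallskip\noindent\emph{Case 2: $a,b>1$.}
Put $s=1/a$, $t=1/b$, $L=\ell(t)-\frac{\ri\pi}2$ and $d=(\ell(s)-\ell(t))/(s-t)>0$. Then $\gamma(b)=tL$ and $\gamma(a)-\gamma(b)=(s-t)(L+sd)$, so \eqref{eq:real} is equivalent to
\[
(1-s^2)\,|L+sd|\le\Big(1+\frac st\Big)|L| .
\]
By the triangle inequality it is enough to show that
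\begin{equation}\label{eq:case2}
(1-s^2)\,d\le(1+st)\frac{|L|}t .
\end{equation}
If $s>t$, then $d\le\ell'(s)=1/(1-s^2)$, and \eqref{eq:case2} holds because $|L|/t>1$. If $s<t$, put $r=(t-s)/(1-st)\in(0,t)$. Then $\ell(t)-\ell(s)=\ell(r)$ and $(1-s^2)/(1-st)=1+sr$. Since $\ell(r)/r$ increases with $r$,
\[
(1-s^2)\,d=(1+sr)\frac{\ell(r)}r\le(1+st)\frac{\ell(t)}t\le(1+st)\frac{|L|}t .
\]

\smallskip
For the two remaining cases we introduce, for $v>0$,
\[
\lambda(v)=v\coth v,\qquad\kappa(v)=\frac v{\sinh v}.
\]
Here $\lambda\ge1$ is increasing, $\kappa\le1$ is decreasing, and
\begin{equation}\label{eq:hyp}
\lambda(v)=\kappa(v)\cosh v,\qquad\lambda(v)^2=v^2+\kappa(v)^2,\qquad\lambda(v)+\kappa(v)^2\ge2 .
\end{equation}
The last inequality follows from the expansion
\[
v\sinh v\cosh v+v^2-2\sinh^2v=\sum_{n\ge2}\Big(\frac n2-1\Big)\frac{(2v)^{2n}}{(2n)!}.
\]
Write the smaller of $a,b$ as $\tanh p$ and the larger as $\coth q$, and put
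\[
t=\tanh q,\qquad S=q^2+\frac{\pi^2}4,\qquad\delta=\frac{\sinh^2q}{\cosh^2p}.
\]
Then $\gamma(\tanh p)=\lambda(p)$ and $\gamma(\coth q)=t(q-\frac{\ri\pi}2)$, so that
\[
\Delta:=|\gamma(a)-\gamma(b)|^2=\lambda(p)^2-2\lambda(p)tq+t^2S .
\]
Also $|a^2-b^2|=\cosh^{-2}p+\sinh^{-2}q$ and $\lambda(p)^2\delta=t^2\kappa(p)^2\cosh^2q$.

\smallskip\noindent\emph{Case 3: $b<1<a$.}
Here \eqref{eq:real} says that $\Delta\le\lambda(p)^2(1+\delta)^2$. Using $(1+\delta)^2\ge1+2\delta$ and dividing by $t^2$, we see that it suffices to prove
\begin{equation}\label{eq:case3}
q^2+\frac{\pi^2}4\le2\lambda(p)\lambda(q)+2\kappa(p)^2\cosh^2q .
\end{equation}
If $p\le q$, then $\kappa(p)\cosh q\ge\lambda(q)$. The right side is then at least $2\lambda(q)+2\lambda(q)^2\ge3+q^2$, and $3>\pi^2/4$. If $p\ge q$, then $q^2=t^2\lambda(q)^2\le t^2\lambda(p)\lambda(q)$ and $\lambda(q)=\ell(t)/t\ge1+t^2/3$. Hence
\[
2\lambda(p)\lambda(q)-q^2\ge\lambda(p)\Big(1+\frac{t^2}3\Big)(2-t^2)\ge\frac43\lambda(p).
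\]
By \eqref{eq:hyp} we have $\frac43\lambda(p)+2\kappa(p)^2\ge\frac83>\frac{\pi^2}4$, and \eqref{eq:case3} follows.

\smallskip\noindent\emph{Case 4: $a<1<b$.}
Here \eqref{eq:real} says that $\Delta\le t^2S(1+1/\delta)^2$. Using $(1+1/\delta)^2\ge1+2/\delta$ and dividing by $\lambda(p)^2$, we see that it suffices to prove
\[
1\le\frac{2tq}{\lambda(p)}+\frac{2S}{\kappa(p)^2\cosh^2q}.
\]
If $p\ge q$, then $\kappa(p)^2\cosh^2q\le\lambda(q)^2\le q^2+1\le S$, so the second term is at least $2$. If $p\le q$, then the first term is at least $2tq/\lambda(q)=2t^2$, and the second is at least $2/\cosh^2q=2(1-t^2)$. This completes the proof.
\end{proof}

\begin{proposition}\label{prop:mono}
Let $\mu$ be symmetric and unimodal. Then every non-empty section of $\Omega_\mu$ is an interval symmetric about $0$, and on it $\Phi_\mu(\cdot,y)$ is even and increases with $|x|$.
\end{proposition}

\begin{proof}
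By Lemma~\ref{lem:geom}, $G_\mu$ is injective and the sections are intervals. The symmetry assertions follow from $G_\mu(-\bar z)=-\overline{G_\mu(z)}$. Let $(x,y)\in\Omega_\mu$ with $x>0$, and let $z=\xi+\ri\eta=K_\mu(x-\ri y)$. Then $\xi>0$, because $\re G_\mu(z)$ has the sign of $\re z$. In what follows all functions are evaluated at $z$. We write $G=G_\mu(z)$, $G'=G_\mu'(z)$, and
\[
A=\int|u_a|^2\,m(\dd a),\qquad B=\int|g_a|^2\,m(\dd a).
\]
From \eqref{eq:mix} we get $\im G'=2\xi\eta A>0$. Differentiating \eqref{eq:Phi} and using $K_\mu'(x-\ri y)=1/G'$, we find
\begin{equation}\label{eq:dPhisym}
y\,\partial_x\Phi_\mu(x,y)=-2x\eta+\frac{|G|^2\im G'}{|G'|^2}
=2\eta\Big(\frac{\xi A|G|^2}{|G'|^2}-\re G\Big).
\end{equation}

Since $a^2|u_a|^2$ is bounded in $a$, we may define $b\ge0$ by $b^2A=\int a^2|u_a|^2\,m(\dd a)$. The identity $\overline{u_a}=(z^2-a^2)|u_a|^2$ gives $-\overline{G'}=A/u_b$, and therefore
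\[
\int\Big|1-\frac{u_a}{u_b}\Big|^2m(\dd a)=1+2\re\frac{G'}{u_b}+\frac A{|u_b|^2}=1-\frac{|G'|^2}A .
\]
On the other hand, completing the square gives
\[
\int\Big|1-\frac{g_a}{g_b}\Big|^2m(\dd a)=1-2\re\frac G{g_b}+\frac B{|g_b|^2}\ge1-\frac{|G|^2}B .
\]
By Lemma~\ref{lem:two} the second integral is at most the first, so $B\le A|G|^2/|G'|^2$. By Lemma~\ref{lem:one} we have $\re G\le\xi B$. Together these show that \eqref{eq:dPhisym} is non-negative.
\end{proof}

\begin{theorem}\label{thm:wintner}
If $\mu_1$ and $\mu_2$ are symmetric unimodal probability measures on $\R$, then $\mu_1\boxplus\mu_2$ is symmetric and unimodal. The same is true of $\mu_1^{\boxplus s}$ for every real $s\ge1$.
\end{theorem}

\begin{proof}
Symmetry is clear, since reflection commutes with $\boxplus$ and with its powers. Put $\nu=\mu_1\boxplus\mu_2$, and for $w$ in $G_{\mu_1}(\C^+)\cap G_{\mu_2}(\C^+)$ put
\[
K(w)=K_{\mu_1}(w)+K_{\mu_2}(w)-\frac1w .
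\]
By \eqref{eq:Phi},
\[
\im K(x-\ri y)=\frac y{x^2+y^2}\big(1-\Phi_{\mu_1}(x,y)-\Phi_{\mu_2}(x,y)\big).
\]
By \eqref{eq:sub}, $G_\nu$ takes its values in the domain of $K$, and $K(G_\nu(z))=z$ for all $z$ in $\C^+$. Hence $G_\nu$ is injective, and $\Omega_\nu$ is an open subset of
\[
O=\{(x,y)\in\Omega_{\mu_1}\cap\Omega_{\mu_2}\mid\Phi_{\mu_1}(x,y)+\Phi_{\mu_2}(x,y)<1\}.
\]
It is also closed in $O$. Indeed, suppose that $G_\nu(z_n)\to w=x-\ri y$ with $(x,y)\in O$. Then $z_n=K(G_\nu(z_n))\to K(w)\in\C^+$, so $w=G_\nu(K(w))$.

By Proposition~\ref{prop:mono} all sections of $O$ are intervals. A section of $\Omega_\nu$ is open and closed in the corresponding section of $O$, so it is either empty or equal to that interval. Lemma~\ref{lem:geom} now shows that $\nu$ is unimodal.

For $\nu=\mu_1^{\boxplus s}$ the same argument applies, with \eqref{eq:subpower} in place of \eqref{eq:sub}, with $K(w)=sK_{\mu_1}(w)-(s-1)/w$, and with $O=\{(x,y)\in\Omega_{\mu_1}\mid s\Phi_{\mu_1}(x,y)<1\}$.
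\end{proof}

\begin{remark}
The symmetry assumption in Theorem~\ref{thm:wintner} is needed for both measures: by \cite[Lemma~3.9]{HU}, there is a unimodal law whose free convolution with a semicircle law is not unimodal. Within $\ID$, however, symmetric and non-symmetric laws can be combined. By Corollary~\ref{cor:cone}, Theorem~\ref{thm:sharp} and \cite[Theorem~4.1]{HS}, the law $\mu_1\boxplus\mu_2$ is unimodal whenever $\mu_1\in\CU_{\beta_*}(\boxplus)$ and $\mu_2$ is a symmetric law in $\CU_1(\boxplus)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT} O.~E.~Barndorff-Nielsen and S.~Thorbj{\o}rnsen, \emph{Self-decomposability and L\'evy processes in free probability}, Bernoulli \textbf{8} (2002), 323--366.

\bibitem{BB04} S.~T.~Belinschi and H.~Bercovici, \emph{Atoms and regularity for measures in a partially defined free convolution semigroup}, Math. Z. \textbf{248} (2004), 665--674.

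\bibitem{BB07} S.~T.~Belinschi and H.~Bercovici, \emph{A new approach to subordination results in free probability}, J. Anal. Math. \textbf{101} (2007), 357--365.

\bibitem{BP} H.~Bercovici and V.~Pata, \emph{Stable laws and domains of attraction in free probability theory}, with an appendix by P.~Biane, Ann. of Math. \textbf{149} (1999), 1023--1060.

\bibitem{BV} H.~Bercovici and D.~Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. \textbf{42} (1993), 733--773.

\bibitem{Bi97} P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

\bibitem{Bi98} P.~Biane, \emph{Processes with free increments}, Math. Z. \textbf{227} (1998), 143--174.

\bibitem{FHS} U.~Franz, T.~Hasebe and S.~Schlei{\ss}inger, \emph{Monotone increment processes, classical Markov processes, and Loewner chains}, Dissertationes Math. \textbf{552} (2020); arXiv:1811.02873.

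\bibitem{GK} B.~V.~Gnedenko and A.~N.~Kolmogorov, \emph{Limit Distributions for Sums of Independent Random Variables}, Addison-Wesley, 1968.

\bibitem{HaT} U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{On the free Gamma distributions}, Indiana Univ. Math. J. \textbf{63} (2014), 1159--1194.

\bibitem{HS} T.~Hasebe and N.~Sakuma, \emph{Unimodality for free L\'evy processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53} (2017), 916--936.

\bibitem{HT} T.~Hasebe and S.~Thorbj{\o}rnsen, \emph{Unimodality of the freely selfdecomposable probability laws}, J. Theoret. Probab. \textbf{29} (2016), 922--940.

\bibitem{HU} T.~Hasebe and Y.~Ueda, \emph{Large time unimodality for classical and free Brownian motions with initial distributions}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{15} (2018), 353--374.

\bibitem{Hu} H.-W.~Huang, \emph{Supports, regularity, and $\boxplus$-infinite divisibility for measures of the form $(\mu^{\boxplus p})^{\uplus q}$}, arXiv:1209.5787.

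\bibitem{Ju} Z.~J.~Jurek, \emph{Random integral representations for classes of limit distributions similar to L\'evy class $L_0$}, Probab. Theory Related Fields \textbf{78} (1988), 473--490.

\bibitem{Si} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Wi} A.~Wintner, \emph{Asymptotic Distributions and Infinite Convolutions}, Edwards Brothers, 1938.

\bibitem{Wo} S.~J.~Wolfe, \emph{On the unimodality of infinitely divisible distribution functions}, Z. Wahrsch. Verw. Gebiete \textbf{45} (1978), 329--335.

\bibitem{Ya} M.~Yamazato, \emph{Unimodality of infinitely divisible distribution functions of class $L$}, Ann. Probab. \textbf{6} (1978), 523--531.

\end{thebibliography}

\end{document}
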